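\documentclass[final,1p,10pt,times]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[1]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\av}{av}
\newcommand{\eps}{\varepsilon}
\begin{document}
\begin{frontmatter}
\title{Maximum size of simultaneous core partitions with $D$-distinct parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the largest size of an $(s,t)$-core partition whose successive parts differ by at least $D$, for every $D\ge2$ and every pair with $\gcd(s,t)\le D$. Together with Aydemir's theorem for $D=1$, this covers all triples for which the maximum exists. The formula compares at most three quantities, obtained from the Euclidean algorithm and one Dedekind sum. We also find all partitions of this size; there are at most three.
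\end{abstract}
\end{frontmatter}

\section{Introduction}

The size of a partition $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ is the sum of its parts. We call $\lambda$ \emph{$D$-distinct} if any two successive parts differ by at least $D$. It is an \emph{$(s,t)$-core} if neither $s$ nor $t$ divides a hook length of its Young diagram.

For coprime $s,t$, Anderson \cite{Anderson} counted all $(s,t)$-cores, and Olsson and Stanton \cite{OS} showed that the largest has size $(s^2-1)(t^2-1)/24$. With distinct parts, the largest size was found by Xiong \cite{XiongDistinct,XiongSize} for $(s,ms\pm1)$, by Yan, Qin, Jin, and Zhou \cite{Yan} for $(s,s+2)$, and by Aydemir \cite[Theorem 1.3]{Ayd} for every coprime pair.

Kravitz \cite[Lemma 2.4]{Kravitz} proved that there are finitely many $D$-distinct $(s,t)$-cores if and only if $\gcd(s,t)\le D$. In this whole range, the greatest hook length is known from Pesikoff, Przybocki, and Xia \cite{PPX}. The greatest number of parts is given in \cite[Theorem 1.2]{Ayd}, following Burson, Sisneros-Thiry, and Straub \cite{BSS}. For the largest size with $D\ge2$, the only earlier result known to us is that of Sahin \cite{Sahin} for $(s,s+1)$.

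We determine the largest size $M_D(s,t)$, and the partitions attaining it, in all remaining cases. We use the parameters and several devices of \cite{Ayd}, credited where they occur, but none of its theorems. For $D=1$, short runs in the abacus are excluded because they lower the size. This fails when $D$ is large, and two new families of extremal partitions appear.

If $D\ge\min(s,t)$, then $M_D(s,t)=\min(s,t)-1$; see Section \ref{sec:runs}. From now on, $2\le D<s<t$ and $\gcd(s,t)\le D$. Put $R=D+1$, $x_+=\max\{x,0\}$, and $T(x)=x(x+1)/2$.

Following \cite{Ayd}, let $a$ be the first remainder not exceeding $D$ in the Euclidean algorithm for $t,s$, and let $g>D$ be the term before it. Back substitution gives
\begin{equation}\label{eq:euclid}
s=dg+ua,\qquad t=eg+va,\qquad dv-eu=\eps\in\{-1,1\},
\end{equation}
where $1\le d\le e$ and $v\ge1$. We have $1\le u<d$ if $d\ge2$, and $u=(1-\eps)/2$ if $d=1$. Thus $dt-es=\eps a$ and $ut-vs=-\eps g$. Write $g=qR+b$ with $0\le b<R$. Let $\chi=1$ if $u>0$ and $a+b\ge R$, and $\chi=0$ otherwise. Put
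\begin{gather*}
Z=\max(dt,es),\qquad Z_0=Z-a,\qquad Z_1=\max(ut,vs),\\
K=\frac{(d+1)(e+1)}2-1,\qquad N=\frac{(u+1)(v+1)}2,\qquad\Lambda=qK+N.
\end{gather*}
Let $(s_*,r)=(s,u+1)$ if $\eps=1$, and $(s_*,r)=(t,v+1)$ if $\eps=-1$. For coprime positive $m,n$, let $\Pi(m,n)$ be the sum of $mt-it-js$ over all $i,j\ge0$ with $in+jm<mn$; Section \ref{sec:arith} evaluates it. For $1\le k\le q$, define
\begin{equation}\label{eq:Fk}
\begin{gathered}
G_k=k\bigl[\Pi(d,e)-K(dt-Z_0)\bigr]-RK\binom k2-T(kK),\\
F_k=G_k+(a-1)(kK+1),\qquad F_{\rm bead}=G_q+b-qK-1.
\end{gathered}
\end{equation}
If $\chi=1$, also define
\begin{equation}\label{eq:Fres}
\begin{aligned}
F_{\rm res}&=G_q+\Pi(u,v)+(Z_1-qR-ut)(N-1)+b-qKN-T(N),\\
F_{\rm cut}&=F_{\rm res}-\tfrac r2(Z_1-g+2b+r-1-2\Lambda)+(a-1)(\Lambda-r+1).
\end{aligned}
\end{equation}

\begin{theorem}\label{thm:size}
Put $k_*=q$ if $d\ge2$, and
$$k_*=\min\left\{q,\left\lfloor\frac{2(g+a+D)+(e-1)(s+1)}{2(R+e)}\right\rfloor\right\}\qquad\text{if }d=1.$$
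Then
$$M_D(s,t)=\begin{cases}\max\{F_{k_*},F_{\rm bead}\},&\chi=0,\\ \max\{F_{k_*},F_{\rm res},F_{\rm cut}\},&\chi=1.\end{cases}$$
\end{theorem}

For a set $B=\{b_1>\cdots>b_L\}$ of positive integers, let $\lambda(B)$ have the parts $b_i-1-(L-i)$, zeros being omitted. The \emph{triangle} with \emph{apex} $z$ is the set $I(z)$ of positive integers $z-it-js$ with $i,j\ge0$. Put
\begin{gather*}
B_k=\bigcup_{j=0}^{k-1}I(Z-jR),\qquad B_k^0=\bigcup_{j=0}^{k-1}I(Z_0-jR),\qquad B_{\rm bead}=B_q^0\cup\{b\}\quad(b\ge1),\\
B_{\rm res}=B_q^0\cup I(Z_1-qR),\qquad B_{\rm cut}=B_q\cup I(Z_1+a-qR-s_*)\qquad(\chi=1).
\end{gather*}

\begin{theorem}\label{thm:all}
The sets $B_k,B_{\rm bead},B_{\rm res},B_{\rm cut}$ give $D$-distinct $(s,t)$-cores of sizes $F_k,F_{\rm bead},F_{\rm res},F_{\rm cut}$. Every $D$-distinct $(s,t)$-core of size $M_D(s,t)$ is one of these, with $k=q$ if $d\ge2$. There are at most three such partitions.
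\end{theorem}

For $D=1$, the sets $B_k$ and $B_{\rm res}$ give the candidates of \cite{Ayd}. Section \ref{sec:runs} describes the runs of a largest partition. Sections \ref{sec:bounds}--\ref{sec:proof} prove both theorems, and Section \ref{sec:arith} reduces the formula to one Dedekind sum.

\section{Runs and gap bounds}\label{sec:runs}
\subsection{Shifted beta-sets and runs}

Write $Q(B)$ for the sum of the elements of $B$ and $\av B$ for their mean. The size of $\lambda(B)$ is
$$F(B)=Q(B)-T(|B|).$$
We use the same formula for a family of sets, counting elements with multiplicity. Call $B$ \emph{closed} if $I(z)\subseteq B$ for all $z\in B$. Call it \emph{admissible} if it is also $R$-separated, that is, if different elements differ by at least $R$.

By \cite[Lemmas 2.1 and 2.2]{Kravitz}, a partition is an $s$-core exactly when its beta-set contains $x-s$ along with each element $x\ge s$. It is $D$-distinct exactly when its beta-set is $R$-separated. Adding $1$ to the beta-set, we see that the $D$-distinct $(s,t)$-cores are the partitions $\lambda(B)$ with $B$ admissible; an element $1\in B$ records a zero part. The two least elements of a closed set differ by at most $s$, which settles the case $D\ge s$.

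A \emph{shift} of a union $B$ of triangles raises every apex by one. If the element $1$ appears, the partition is unchanged; otherwise the size grows by $|B|$. The same holds for a family of triangles as long as they stay disjoint. In particular, $G_k\le F_k$ will follow from $a$ shifts, with equality only for the same partition.

Every number $Xt+Ys$ equals $kg+la$, where $k=Xe+Yd$, $l=Xv+Yu$, and $\eps X=ld-ku$. We call $k$ its \emph{index} and put $\nu(k)=kg+a\lfloor ku/d\rfloor$.

\begin{lemma}\label{lem:lattice}
Let $n=Xt+Ys$.
\begin{enumerate}
\item[(i)] If $|X|<d$ and $n>0$, then $k\ge1$, $0\le l\le k$, and $n\ge\nu(k)$. Either $n\ge g+a$, or $n=g$ and $\eps X=-u$.
\item[(ii)] If $-d-u<\eps X<2d$ and $0<n<g$, then $n=a$ and $\eps X=d$.
\item[(iii)] If $|X|<2d$ and $n=0$, then $X=Y=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), $|l-ku/d|<1$. If $0\le n<g$, then $k=0$, or $k\ge1$ and $l\le-1$, or $k\le-1$ and $l\ge2$. These cases give $\eps X=ld$, $\eps X\le-d-u$, and $\eps X\ge2d+u$. If $n=0$ and $k\ne0$, then $|l|\ge2$ and $kl<0$, so $|X|\ge2d$.
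\end{proof}

If $d\ge2$, it follows that $t-s\ge g$, and that $Xt$ has circular distance at least $g$ from $0$ modulo $s$ for $0<|X|<d$. In this case \eqref{eq:euclid} also gives $e>d$ and $v<e$, so
\begin{equation}\label{eq:KN}
5\le K\le de-1,\qquad N\le de/2\le K-d.
\end{equation}
By Lemma \ref{lem:lattice}, for every $d$,
\begin{equation}\label{eq:sep}
I(Z_0-n)\cup\{0\}\text{ is $g$-separated if $n=0$, or if $n=xt+ys>0$ with $-d<\eps x<u$.}
\end{equation}

A \emph{column} of $B$ is a nonempty intersection with a class modulo $s$. Its \emph{top} is its largest element, and its \emph{residue} is its least element. A column consisting of one element $\alpha<R$ is a \emph{cap}; there is at most one. A \emph{maximizer} is an admissible set of size $M_D(s,t)$. The next proof uses the convexity argument of \cite{XiongSize} and \cite[Lemma 7]{Ayd}.

\begin{lemma}\label{lem:runs}
A maximizer $B$ is a disjoint union of triangles $I(\ell t-c)$ with $0\le\ell\le d$ and apex at most $Z$. For each of them, either $\ell\ge1$ and $0\le c<s$, or $-c$ is the cap. Each such triangle $I$ satisfies
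\begin{equation}\label{eq:positive}
\av I-\frac{|I|+1}2\ge|B|-|I|.
\end{equation}
\end{lemma}
\begin{proof}
If $y$ is a top and $y+t\in B$, then $y+t$ is a top. Let $y,y+t,\ldots,y+(k-1)t$ be a chain of tops with $y+kt\notin B$. Deleting them leaves an admissible set.

Suppose that $y\ge R$, and that either $y\le t-s$, or $y>t$ and $y-t$ is not a top. Adding one element to each of the $k$ columns then gives a closed set. It is $R$-separated, since an element $x\in B$ too close to a new element exceeds $s$, and $x-s$ would be too close to an old top. The two new sizes have sum $2F(B)+k(s-k)>2F(B)$, which is impossible. So every maximal chain of tops starts at the cap or in $(t-s,t]$, and its columns form a triangle.

An element $z>Z$ would give the elements $z-dt$ and $z-es$, at distance $a$. Finally, \eqref{eq:positive} says that deleting $I$ does not increase $F$.
\end{proof}

We call these triangles the \emph{runs} of $B$, with \emph{width} $\ell$ and \emph{offset} $c$. A run is \emph{full} if $\ell=d$; a full run can be capped only if $\eps=-1$. A run of width zero is a \emph{lone bead}. Let $U$ be the set of residues of the columns other than the cap. It is $R$-separated on the circle $\mathbb Z/s\mathbb Z$, since an occupied residue $\rho<R$ in $U$ has $\rho+s\in B$. A run contributes to $U$ the \emph{progression} $z,z-t,\ldots,z-(\ell-1)t$ of length $\ell$.

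\subsection{Gaps and cyclic order}
In this subsection $d\ge2$. Part (i) of the next lemma is \cite[Lemma 3]{Ayd}.

\begin{lemma}\label{lem:gaps}
Let $U\subset\mathbb Z/s\mathbb Z$ be $R$-separated.
\begin{enumerate}
\item[(i)] If $U$ contains a progression of length $\ell$, $1\le\ell\le d$, then $|U|\le qd+\chi u+d-\ell$.
\item[(ii)] If $U$ is a disjoint union of $q+1$ progressions of lengths at most $d$, and $|U|=qd+u$, then all its circular gaps are at most $R+b$.
\end{enumerate}
\end{lemma}
\begin{proof}
The $\ell$ gaps of a progression have lengths $kg+la$ with $k\ge1$ and $0\le l\le k$, where $\sum k=d$ and $\sum l=u$. The points of $U$ divide such a gap into at most $\lfloor(kg+la)/R\rfloor\le kq+\chi l+k-1$ steps. This proves (i).

In (ii), each progression has length $\ell\ge u$. Fix one. It has $\ell-u$ gaps of length $g$, each with at most $q$ steps. A gap with $l=0$ and $k\ge2$ would contain a point of the progression, so the other $u$ gaps have length $kg+a$. Each other progression has at most $k$ points inside such a gap, which therefore has at most $qk+1$ steps. These bounds add up to $qd+u$, so all are attained. In particular, the steps in a gap of length $g$ are at most $R+b$.

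In a gap of length $kg+a$, the $k$ points of a second progression bound $k-1$ inner intervals, of length $g$ or $g+a$. Each contains at most one point of each remaining progression, and so has at most $q$ steps. The two outer intervals thus have at least $q+1$ steps together, and total length greater than $g$. Hence the inner intervals have length $g$ and $q$ steps each, while the outer ones have total length $g+a$ and $q+1$ steps. Again every step is at most $R+b$.
\end{proof}

The next lemma puts the shearing argument of \cite[Lemma 4]{Ayd} in lattice coordinates and adds a converse.

\begin{lemma}\label{lem:lines}
Suppose that $q+1$ disjoint progressions, with initial terms $z_j$ and lengths $\ell_j\le d$, have an $R$-separated union and total length greater than $qd$. Then $\chi=1$, and they can be indexed periodically by $j\in\mathbb Z$ so that $z_j=\zeta_j-x_jt-y_js$ for integers satisfying
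\begin{equation}\label{eq:lines}
\begin{gathered}
\Delta_j:=\eps(\zeta_j-\zeta_{j+1})\ge R,\qquad\sigma_j:=x_{j+1}-x_j+d-\ell_j\ge0,\\
(\zeta_{j+q+1},x_{j+q+1},y_{j+q+1})=(\zeta_j-\eps(g+a),\ x_j+u-d,\ y_j+e-v).
\end{gathered}
\end{equation}
Conversely, progressions satisfying \eqref{eq:lines} with $1\le\ell_j\le d$ are disjoint and have an $R$-separated union.
\end{lemma}
\begin{proof}
Write $\eps z_j=m_js/d-\theta_j$ with $m_j\in\mathbb Z$, and number the progressions so that $0\le\theta_0\le\cdots\le\theta_q<s/d$. Put $z_{q+1}=z_0$, $m_{q+1}=m_0+1$, and $\theta_{q+1}=\theta_0+s/d$. Choose integers $\xi_j\in[\ell_j-d,\ell_j-1]$ and $\eta_j$ with $\eps(\xi_je+\eta_jd)=m_j-m_{j+1}$. Then
$$\Delta_j:=\eps(z_j-z_{j+1}-\xi_jt-\eta_js)=\theta_{j+1}-\theta_j-\xi_ja/d>-a.$$
Since $\ell_j+\ell_{j+1}>d$, we have $-\ell_{j+1}<\xi_j<\ell_j$. So $\eps\Delta_j$ is congruent to a difference of points of the two progressions, and $\Delta_j\ge R$.

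The sum of the $\Delta_j$ has index one, so it equals $g+la$, with $\sum\xi_j=u-ld$. From $(q+1)R\le g+la$ we get $l\ge1$. From $qd<\sum\ell_j\le(q+1-l)d+u$ we get $l\le1$. Thus $\chi=1$, and we take $x_{j+1}-x_j=\xi_j$ and $y_{j+1}-y_j=\eta_j$.

For the converse, the points of progression $j$ are $\zeta_j-Xt$ with $x_j\le X<x_j+\ell_j$. The period $(u-d,e-v)$ has index $-\eps$. So, up to sign, every integer congruent to a difference of two points has the form $\Delta_j+\cdots+\Delta_{j+k-1}+ca$, where $k\ge0$ and $cd=X'-X$ for points $X$ of $j$ and $X'$ of $j+k$. If $k=0$, the points coincide. Otherwise \eqref{eq:lines} gives $X'-X>-kd$, and the integer is at least $kR-(k-1)a\ge R$.
\end{proof}

We call $\zeta_j$ the \emph{line}, $(x_j,y_j)$ the \emph{corner}, and $\sigma_j$ the \emph{slack} after $j$. Over one period, $\sum\Delta_j=g+a$ and $\sum\sigma_j=qd+u-\sum\ell_j$. In particular, $\Delta_j\le a+b$.

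\section{Size candidates and bounds}\label{sec:bounds}
\subsection{The attaining partitions}\label{sec:cand}

We have $it+js=(s/d)(ie+jd)+\eps ia/d$ and $a<s/d$. Hence $I(Z_0)$ is indexed by the $K$ pairs with $ie+jd<de$. In the same way, if $u>0$, then $I(Z_1)$ is indexed by the $N-1$ pairs with $iv+ju<uv$ and one further pair, which gives its least element $g$.

By \eqref{eq:sep}, $I(Z_0-jR)=I(Z_0)-jR$ for $j<q$. So $B_k^0$ is admissible, has size $G_k$, and has no element below $R+b$. Therefore $B_{\rm bead}$ and $B_k=(B_k^0+a)\cup\{a\}$ are admissible, with the sizes in \eqref{eq:Fk}.

Let $\chi=1$. We have $I(Z_1)\subseteq I(Z_0)$. Take $x\in I(Z_1)$ and a smaller element $x'\in I(Z_0)$. In $x-x'$, the coefficient of $t$ is greater than $-u$ if $\eps=1$, and less than $u$ if $\eps=-1$. Hence $x-x'\ge g+a$ by Lemma \ref{lem:lattice}(i). So $x-qR$ exceeds $x'$ by at least $a+b\ge R$, and $B_{\rm res}$ is admissible.

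Now delete from $B_{\rm res}$ the $r$ elements $b,b+t,\ldots,b+ut$ if $\eps=1$, or $b,b+s,\ldots,b+vs$ if $\eps=-1$. This leaves
$$B_{\rm cut}^0=B_q^0\cup I(Z_1-qR-s_*),$$
which has no element below $R$. So $B_{\rm cut}=(B^0_{\rm cut}+a)\cup\{a\}$ is admissible. These descriptions give \eqref{eq:Fres}.

Each of the four families is needed:
\begin{center}
\begin{tabular}{llll}
\toprule
$(s,t,D)$&Maximum&Other candidates&Partition\\\midrule
$(7,10,2)$&$F_1=37$&&$(15,9,7,4,2)$\\
$(7,8,3)$&$F_{\rm bead}=7$&$F_1=6$&$(5,2)$\\
$(10,16,2)$&$F_{\rm cut}=71$&$F_1=69$, $F_{\rm res}=67$&$(25,16,11,8,6,4,1)$\\
$(17,23,2)$&$F_{\rm res}=289$&$F_1=236$, $F_{\rm cut}=256$&$(53,37,35,\ldots,5,3,1)$\\\bottomrule
\end{tabular}
\end{center}

\subsection{Narrow profiles}

Let $d\ge2$. We call a maximizer \emph{wide} if its $q+1$ runs of greatest apex have total width greater than $qd$, and \emph{narrow} otherwise. Absent runs are given width zero. We show that a narrow maximizer has $q$ full runs.

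A column with top $y$ has sum
$$\psi(y)=\sum_{k\ge0}(y-ks)_+=\max_{h\in\mathbb Z_{\ge0}}\left[hy-s\binom h2\right].$$
This function is convex and superadditive on $y\ge0$. Put $w=qK+1$ and $c_0=(q-1)R$, so that $w\le gK/3+1$. Define
\begin{gather*}
\varphi_j=\psi(jt-c_0)-\frac ws\bigl(jt+\nu(j-1)\bigr),\qquad f(\ell)=\sum_{j=1}^\ell\varphi_j,\qquad\kappa_\ell=\sum_{j=1}^\ell\left\lceil\frac{je}d\right\rceil-\frac{w\ell}s,\\
E=\max\{w,\ (qR-1)\kappa_{d-1}+D\}.
\end{gather*}
Here $\kappa_d=K-wd/s$, and $\kappa_{d-1}=(d-1)\beta/s$ with $\beta=(e+1)s/2-w>0$. By convexity, $\kappa_\ell\le\kappa_{d-1}\le\kappa_d$ for $\ell<d$. Since $\nu(l)$ is a floor expression with $\gcd(u,d)=1$, we have $\sum_{l<d}\nu(l)=(d-1)(s-a)/2$. Therefore
\begin{equation}\label{eq:hd}
f(d)=\sum_{j=1}^d\psi(jt-c_0)-w\widetilde K,\qquad
\widetilde K=\begin{cases}K+a/s,&\eps=1,\\K-da/s,&\eps=-1.\end{cases}
\end{equation}

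\begin{lemma}\label{lem:phi}
The ratio $\varphi_j/T(j)$ is nondecreasing in $j$, and $f(d)>E$. If $d\ge3$, then $\varphi_d>3E$. If $d=2$, then $\varphi_2-2\varphi_1>E$ and $\varphi_2-3\varphi_1\ge w$.
\end{lemma}
\begin{proof}
The ratio $(jt+\nu(j-1))/T(j)$ is nonincreasing because $t\ge g+a$. Put $y=jt-c_0\ge js$ and $h=\lfloor y/s\rfloor+1\ge j+1$, so that $\psi(y)=hy-s\binom h2$. The number $h'=h(j+2)/(j+1)$ has fractional part $\{h'\}\le(h-j-1)/(j+1)$. Interpolating between its integer neighbors gives $\psi(y+t)\ge h'(y+t)-s\binom{h'}2-s\{h'\}/2$. Now $h'(y+t)\ge(j+2)hy/j$ and
$$\frac{j+2}j\binom h2-\binom{h'}2=\frac{(h-j-1)h(j+2)}{2j(j+1)^2}\ge\frac{\{h'\}}2.$$
So $\psi(y+t)\ge(j+2)\psi(y)/j$, which proves the first assertion.

The $l$th element of $I(Z_0)$ is at least $lg$, and $Z_0\ge deg\ge(K+1)g$. Also $c_0\le g-R$ and $w\widetilde K\le gK^2/3+2K$. Thus \eqref{eq:hd} gives
$$f(d)\ge g\bigl(K(K-3)/6+1\bigr)+(R-2)K.$$
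This exceeds $E$, since $K(K-3)/6+1\ge\max\{K/3,K-3\}$ and $\kappa_{d-1}<K-e\le K-3$.

Let $d\ge3$. Taking $h=e$ in $\psi$, and using $\nu(d-1)=s-g-a$, we get
\begin{equation}\label{eq:top}
\varphi_d\ge e\bigl((e+1)s/2-a-c_0\bigr)-(e+1)w\ge e\beta-e(g-1)-w.
\end{equation}
From $s\ge dg+1$ and $3w+3D\le gK+9$,
$$2\beta-e(g-1)-w-3D\ge g\bigl((e+1)(d-3)/2+2\bigr)+2e-8>0.$$
So $\varphi_d>(e-2)\beta+3D$. Next, $(e-2)\beta\ge3(d-1)\beta/d\ge3g\kappa_{d-1}$. Finally, $(e-2)\beta\ge3w$ is equivalent to $w\le(e-2)s/2$, which follows from $K/3\le(e-2)d/2$.

Let $d=2$. Put $h=(e+1)/2\ge2$ and $\Omega=hs+\eps a\ge2hg$. Then
\begin{equation}\label{eq:d2}
\varphi_1=h\Omega/2-hc_0-wt/s,\qquad\varphi_2\ge(2h-1)(\Omega-c_0)-w(2t+g)/s.
\end{equation}
Hence $\varphi_2-3\varphi_1\ge w(t-g)/s\ge w$. Since $w\le gh$ and $\kappa_1<h$, we also have $\varphi_2-2\varphi_1\ge\Omega-w/2\ge3gh/2>E$.
\end{proof}

\begin{lemma}\label{lem:weight}
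A maximizer $B$ with run widths $\ell_j$ satisfies $F(B)-F_q\le\sum_jf(\ell_j)_+-qf(d)+E$.
\end{lemma}
\begin{proof}
Put $V=Q-w|\cdot|$. If $A$ is $B_q$ or $B_q^0$, then $|A|\in\{w-1,w\}$, and so $F(B)-F_q\le F(B)-F(A)\le V(B)-V(A)$. Define the convex function
$$\Gamma_\ell(x)=\sum_{j=1}^\ell\left[\psi(jt-x)-\frac ws\bigl(jt-x+c_0+\nu(j-1)\bigr)\right].$$
A column with top $y$ and residue $\rho$ has $(y+s-\rho)/s$ elements. Consider a run of width $\ell\ge1$ and offset $c$, without its cap, and let $s-\theta$ be its largest residue. By Lemma \ref{lem:lattice}(i), its other residues lie at least $\nu(1),\ldots,\nu(\ell-1)$ below this one. So its value of $V$ is at most
$$\Gamma_\ell(c)+(wd/s)(c_0-\theta)_+.$$

We have $\Gamma_\ell(c_0)=f(\ell)$ and $\Gamma_\ell(c_0+t)\le f(\ell-1)$, and $f(\ell-1)\le f(\ell)_+$ by Lemma \ref{lem:phi}. Thus $\Gamma_\ell(c)\le f(\ell)_+$ for $c\ge c_0$. For $c<c_0$, the $j$th column has at most $\lceil je/d\rceil$ elements, so
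$$\Gamma_\ell(c)\le f(\ell)+(c_0-c)\kappa_\ell.$$
The one exception is a full run with $\eps=1$ and $c<a$, which has the further element $a-c$. It occurs at most once, and only for $q\ge2$. Let $a'=a$ if $\eps=1$ and $q\ge2$, and $a'=0$ otherwise.

The numbers $\theta$ are nonnegative and $R$-separated, and so are the offsets of the uncapped runs. For either set, the sum of $(c_0-x)_+$ is at most $R\binom q2$. If there is no cap, we obtain
$$V(B)\le\sum_jf(\ell_j)_++RK\binom q2+a'.$$
Take $A=\bigcup_{j<q}I(dt-jR)$. By \eqref{eq:hd}, $V(A)=qf(d)+RK\binom q2+a'-w(|A|-q\widetilde K)$, where $0<|A|-q\widetilde K<1$. This proves the lemma with $w$ in place of $E$.

A cap $\alpha$ on a run that is not full adds at most $(c_0+\alpha)\kappa_{d-1}+\alpha-w$ to the bound, which is covered by $E$. If a full run is capped, then $\eps=-1$, $\alpha\le a$, and all offsets are at least $-a$. This adds at most $qaK+a-w=V(B_q)-V(B_q^0)$, and we take $A=B_q$ instead.
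\end{proof}

\begin{proposition}\label{prop:narrow}
A narrow maximizer consists of $q$ full runs and possibly a lone bead.
\end{proposition}
\begin{proof}
Order the widths decreasingly. Put $\ell=\ell_{q+1}$ and $\mu=qd-\ell_1-\cdots-\ell_q\ge\ell$. Suppose that $\mu\ge1$. By Lemma \ref{lem:weight}, it suffices to prove
\begin{equation}\label{eq:goal}
\sum_{j\le q}\bigl(f(d)-f(\ell_j)_+\bigr)>\sum_{j>q}f(\ell_j)_++E.
\end{equation}
If $f(\ell)\le0$, the sum on the right vanishes. A term on the left with $\ell_j<d$ is then either $f(d)$, or at least $\varphi_d$ with $f(\ell_j)>0$. It exceeds $E$ by Lemma \ref{lem:phi}.

Now let $f(\ell)>0$. The left side is a sum of $\mu$ terms $\varphi_i$ with $i>\ell$; their indices form intervals ending at $d$. By Lemma \ref{lem:gaps}(i),
$$n:=\sum_{j>q}\ell_j\le\mu+(d-\ell_1)+\chi u,\qquad d-\ell_1\le\mu/q.$$

Suppose first that $d\ge3$. Put $\pi=\varphi_\ell/T(\ell)>0$ and $\gamma=(\ell+1)(\ell+2)/6$. By Lemma \ref{lem:phi}, the sum on the right of \eqref{eq:goal} is at most $\pi n\gamma$. Also $\varphi_i\ge\pi T(i)$ for $i>\ell$, and $\varphi_d-E>\frac23\pi T(d)$. So we need
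\begin{equation}\label{eq:integer}
\sum T(i)-T(d)/3\ge n\gamma,
\end{equation}
where the sum runs over the $\mu$ indices. Each of its terms is at least $3\gamma$.

Let $2\ell\le d$. We have $n\le2\mu+d-1$, and the $\ell$ largest indices are at least $d,\ldots,d-\ell+1$. It suffices that
$$\sum_{i=d-\ell+1}^dT(i)-T(d)/3\ge(2\ell+d-1)\gamma.$$
Raising $d$ by one adds $\ell(2d+3-\ell)/2-(d+1)/3\ge\gamma$ to the left side and $\gamma$ to the right. The inequality holds at $(d,\ell)=(3,1)$ and $(5,2)$. At $d=2\ell\ge6$, the difference of its sides is $[(\ell^2-1)(3\ell-2)-2\ell(2\ell+1)]/6>0$.

Only $(d,\ell)=(4,2)$ remains, where the left side is $38/3$ and $\gamma=2$. This is enough if $n\le2\mu+2$. Otherwise $q=\chi=1$ and $u=3$, so $s\ge7R$, $w=5(e+1)/2$, and $E\le Dw$. The first bound in \eqref{eq:top} then gives $\varphi_4\ge(e+1)(7eR/2-D-w)>5E$. We may replace $T(4)/3$ by $T(4)/5$, and the left side becomes $14=7\gamma$, as required.

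Let $2\ell>d$. Then $q\ge2$ and $n\le3\mu/2+d-1$. Since $T(i)\ge3\gamma i/(\ell+1)$, the terms of \eqref{eq:integer} have mean at least $\frac32\gamma(1+d/(\ell+1))$. As $\mu\ge\ell$, it suffices that
$$\frac{3d\ell}{2(\ell+1)}-(d-1)\ge\frac{T(d)}{3\gamma}.$$
The worst case is $\ell=(d+1)/2$, where this becomes $(d-3)(d^2-d-10)\ge0$.

Finally, let $d=2$, so that $\ell=1$. If $n\le2\mu$, then \eqref{eq:goal} follows from $\varphi_2-2\varphi_1>E$. Otherwise $q=\mu=1$ and there are four runs of width one, so $s\ge4R$. Two of them have offset at least $R$. In the notation of \eqref{eq:d2}, $w=3h$, $\kappa_1\ge1$, and
$$\Gamma_1(R)=\varphi_1-R\kappa_1\ge h(\Omega/2-R-3h)>0=\Gamma_1(t).$$
So the bound of Lemma \ref{lem:weight} improves by $2R\kappa_1$. It becomes $F(B)-F_q\le3\varphi_1-\varphi_2-2R\kappa_1+E<0$, again a contradiction.
\end{proof}

\section{Proof of the maximum-size formula}\label{sec:proof}

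We call the partitions of $B_k,B_{\rm bead},B_{\rm res},B_{\rm cut}$ the \emph{candidates}. If a maximizer has the size of $B_k^0$ or $B_{\rm cut}^0$, shifting shows that this set also gives a candidate.

\subsection{The case $d=1$}

\begin{proposition}\label{prop:d1}
If $d=1$, every maximizer gives a candidate.
\end{proposition}
\begin{proof}
Here $K=e$. Let $k$ be the number of columns other than the cap. Then $k\le\lfloor s/R\rfloor=q+\chi$, and their tops exceed $t-s$.

Suppose that the largest element is $z=Z_0+\alpha$ with $\alpha\ge1$. The run $I(z)$ has $e+1$ elements, the least two being $\alpha$ and $\alpha+g$. By separation, each other column has $e$ elements and residue in $[\alpha+R,\alpha+g-R]$. So $k\le q$, and $B$ is bounded term by term by $B_k$.

Otherwise these columns have $e$ elements and residue at most $g$. The only exception is that, for $\eps=-1$, one column may have $e-1$ elements and residue $\rho\in(g,s]$. If this column occurs with a lone bead $\alpha$, replacing both by $\{\alpha,\alpha+s,\ldots,\alpha+(e-1)s\}$ increases $F$. If it occurs without one, apply $s-\rho+1$ shifts. In both cases we get $k$ columns of $e$ elements with $R$-separated residues in $[1,g]$. Such a set is bounded term by term by $B_k^0$ if $k\le q$, and by $B_{\rm res}$ if $k=q+1$.

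There remain $k$ columns of $e$ elements with a lone bead $\alpha$. Then $\alpha\le g-kR$, and $\alpha\ge ke+1$ by \eqref{eq:positive}. If $k=q$, the set is bounded term by term by $B_{\rm bead}$. If $k<q$, then $F(B)\le G_k+\alpha-ke-1<G_{k+1}$, with $G_0=0$, since the added column has residue $g-kR>\alpha$.
\end{proof}

\subsection{Aligning the runs}\label{sec:align}

Henceforth $d\ge2$. Let $k\in\{q,q+1\}$, with $\chi=1$ if $k=q+1$. Consider a family $\mathcal F$ of triangles
\begin{equation}\label{eq:family}
I(z_*-\delta_j-n_j),\qquad n_j=x_jt+y_js\ge0,\qquad-d<\eps x_j<u\qquad(0\le j<k).
\end{equation}
We assume that $z_*\le Z$, that $0=\delta_0<\delta_1<\cdots<\delta_{k-1}<g$ are $R$-separated, and that $n_0=0$ if $z_*>Z_0$. Put $z^+=Z_0$ if $z_*\le Z_0$, and $z^+=Z$ otherwise. Put $p=z^+-z_*$, and assume that the triangles are disjoint after $p$ shifts.

Let $P(n)=I(Z_0-n)+z^+-Z_0-(k-1)R$. For $k\ge2$ and $n$ as in \eqref{eq:family}, this is $I(z^+-(k-1)R-n)$, by \eqref{eq:sep}. Let $\mathcal F^\circ$ consist of the sets $P(n_j)$, together with $\{a\}$ if $z^+=Z$. The shifted family has as many elements as $\mathcal F^\circ$. Since $|P(n_j)|\le K$ and $\delta_j\ge jR$,
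\begin{equation}\label{eq:align}
F(\mathcal F)\le F(\mathcal F^\circ)+\sum_j\bigl((k-1)R-\delta_j\bigr)|P(n_j)|\le F(\mathcal F^\circ)+RK\binom k2.
\end{equation}
Put $\Lambda_q=qK+1$ and $\Lambda_{q+1}=\Lambda$. We have $g\ge qR$, and $g\ge qR+1$ if $\chi=1$. With \eqref{eq:KN}, this gives
\begin{equation}\label{eq:room}
(K-1)g+3-2\Lambda_k\ge R.
\end{equation}

\begin{lemma}\label{lem:replace}
Let $n\ge g$, and replace a member $P(n)$ of a family by $P(0)$. If the new family has at most $\Lambda_k$ elements, then $F$ increases by at least $R$.
\end{lemma}
\begin{proof}
The elements $\omega_1<\cdots<\omega_K$ of $P(0)$ satisfy $\omega_l\ge(l-1)g+1$. If $m$ of them are at most $n$, the replacement adds $m$ elements and raises the sum by $\sum_l\min(n,\omega_l)$. For $m=0$ the gain is $nK$. For $m\ge1$ it is at least
$$(K-m)\max(1,m-1)\,g+(g+1)\binom m2+m-m\Lambda_k.$$
This expression is concave on $2\le m\le K$. By \eqref{eq:room}, it is at least $R$ for $m=1,2,K$.
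\end{proof}

Suppose that a maximizer $B$ is the union of such a family $\mathcal F$ and a lone bead $\alpha$. Then $\mathcal F$ has no element below $\alpha+R$, so $z_*\le Z_0$. Moreover,
\begin{equation}\label{eq:bead}
0\le F(B)-F(\mathcal F)=\alpha-|\mathcal F|-1<R-2.
\end{equation}
By separation, at most two of the first $R$ shifts of $\mathcal F$ add an element. Hence, if $p\ge R$, the shifts alone gain more than \eqref{eq:bead}.

\begin{proposition}\label{prop:full}
A maximizer consisting of $q$ full runs and possibly a lone bead gives $\lambda(B_q)$ or $\lambda(B_{\rm bead})$.
\end{proposition}
\begin{proof}
Let $z_*$ be the greatest apex. Take the residue of $z_*$ if $\eps=1$, and of $z_*-(d-1)t$ if $\eps=-1$. Let $\delta_j$ be the circular distance from it down to the nearest residue of the $j$th full run. The gaps of a full run are $g$ or $g+a$, so $\delta_j\le g+a-R<g$. The $j$th apex is $z_*-\delta_j-n_j$ with $-d<\eps x_j\le0$. As $n_j\ge-\delta_j$, Lemma \ref{lem:lattice}(i) gives $n_j=0$ or $n_j\ge g$.

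The shifts translate all residues together. They can create only one new column, at distance $a$ from a column of the first run. So the runs stay disjoint, and \eqref{eq:align} applies with $k=q$. By Lemma \ref{lem:replace}, $F(\mathcal F)$ is at most $G_q$ or $F_q$, according to $z^+$. Equality requires $n_j=0$ and $\delta_j=jR$ for all $j$, and that the shifts leave the partition unchanged.

If there is a lone bead $\alpha$, then \eqref{eq:bead} forces $p<R$ and $n_j=0$ for all $j$. Each run is then a translate of the first on the circle, and the first has a gap of length $g$. So $\delta_j\le g-R$, and the $q$ runs contain the positive numbers $g-\delta_j-p$. Hence $|\mathcal F|=qK$ and $\alpha\le b-p$. Thus $F(B)\le F_{\rm bead}$, with equality only for $B_{\rm bead}$.
\end{proof}

\subsection{Completing a wide profile}\label{sec:complete}

Let $B$ be a wide maximizer. Call its $q+1$ runs of greatest apex the \emph{main} runs, and the remainder the \emph{rest}. Lemma \ref{lem:lines} gives $\chi=1$, hence $g\ge4$, and coordinates \eqref{eq:lines} for the main runs. Over one period,
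\begin{equation}\label{eq:slack}
\sum\sigma_j<u,\qquad\sum(d-\ell_j)<d.
\end{equation}
In particular, at most one main run has width at most $d/2$.

Suppose that main run $j$ has cap $\alpha$ and $\sigma_j=0$. Then $z_{j+1}\equiv\alpha-\eps(\Delta_j-a)\pmod s$, where $0<\Delta_j-a<R$. By separation, this number is not positive, so $\eps=1$ and $\alpha+a\le\Delta_j$. We call such a cap \emph{tight}. A capped full run has $\eps=-1$, and therefore $\sigma_j\ge1$. We \emph{reserve} one unit of its slack.

There are two ways to widen a main run $I(z)$ of width $\ell<d$ and offset $c$ by one.
\begin{itemize}
\item An \emph{end step} replaces $z$ by $z+t$. It lowers $x_j$ and the preceding slack by one. For a capped run, we allow it only if $\ell\le d-2$.
\item A \emph{start step} replaces $z$ by $z+s\lfloor(t+c)/s\rfloor$. It lowers the following slack by one, keeps $x_j$, and gives an offset in $[0,s)$.
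\end{itemize}
Steps require positive slack, so they occur only if $u\ge2$ and $d\ge3$. Let $\omega$ be the largest average column sum of a run in the rest, caps being ignored, with $\omega=0$ if there is none. Part (iii) below plays the role of \cite[Lemma 11]{Ayd}.

\begin{lemma}\label{lem:step}
Let $J$ be the set of elements added to $I=I(z)$ by a step.
\begin{enumerate}
\item[(i)] The mean of $J$ exceeds the mean of every column of the rest.
\item[(ii)] $Q(J)\ge\omega+R$, and $Q(J)\ge2\omega+R$ for an end step.
\item[(iii)] If $\ell>d/2$, then $\av J>\Lambda$. If $\ell\le d/2$, the step strictly increases $\av I-(|I|+1)/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $2\av J=z+t+\rho_*$, where $\rho_*\in[1,s]$ is congruent to $z+t$ for an end step and to $z-(\ell+1)t$ for a start step. A run of the rest has apex $z'\le z-R$ and width $\ell'\le\ell$. Its column means are at most $(z'+s)/2\le\av J-R$, which proves (i).

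Put $m=\lfloor t/s\rfloor$. In any run, the $j$th column other than the cap, counted from the lowest top, has $h_j$ elements, where $jm\le h_j\le j(m+1)$. So the columns of $I(z')$ have at most $(m+1)(\ell'+1)/2$ elements on average. A start step adds at least $m(\ell+1)$ elements, which proves (ii) for it.

For an end step, pair the tops $y,y'$ of $I(z')$ from opposite ends. If $I(z')$ is uncapped, then $y+y'\le z+t-R$. If it is capped, then $y+y'\le z+t$ and $y,y'>s$, so $\psi(y+y')\ge\psi(y)+\psi(y')+y'$. In both cases $\psi(y)+\psi(y')\le\psi(z+t)-R$, which proves (ii).

If $\ell>d/2$, then $z>\ell t-s$ and \eqref{eq:KN} give
$$\av J>\frac{\ell t}2\ge\frac{(d+1)e(3q+1)}4>(q+1)K-d\ge\Lambda.$$

Let $\ell\le d/2$. We must show that $2(\av J-\av I)>|I|+|J|$. A column with top $z-it$ and residue $\rho_i$ has mean $(z-it+\rho_i)/2$. Since $\ell+1<d$, we have $s+\rho_*-\rho_i\ge g$. So the left side is at least $t-s+g+t\bar\imath$, where $\bar\imath$ is the mean of $i$ over $I$. The bounds on $h_j$ give
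$$\sum_j(j-1)h_j\le\frac{(m+1)(\ell^3-\ell)}3\le4\sum_j(\ell-j)h_j.$$
Hence $\bar\imath\ge(\ell-1)/5$, and a cap only increases $\bar\imath$. With $\tau=t/s$, we have $|I|+|J|<\tau T(\ell+1)+\ell+2$. As $g\ge4$ and $s\ge8\ell$, it suffices that
$$t-s+\tau\bigl[8\ell(\ell-1)/5-T(\ell+1)\bigr]\ge\ell-2.$$
The bracket equals $-3,-14/5,-2/5$ for $\ell=1,2,3$, and exceeds $\ell$ for $\ell\ge4$. Since $t-s\ge4$ and $s\ge12$, we have $t-s\ge3\tau$. The inequality follows.
\end{proof}

We now delete the rest and remove all unreserved slack in two stages. The resulting family need not be admissible.

\emph{First stage.} If a capped main run is not full and has positive slack after it, apply a start step to it. Then apply end steps across positive slacks, as long as no run is full and such a step is allowed.

\emph{Second stage.} Let $W$ be the full run of greatest apex, if there is one. If run $j$ has a tight cap, let $W$ instead be an auxiliary full triangle with corner $(x_{j+1},y_j)$ on line $j+1$. It is inserted after run $j$, with zero slack on both sides, and is not counted in $F$. Remove all full runs other than $W$ from the cyclic list, adding the slacks on their two sides; they remain in the family.

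If there is unreserved slack between consecutive members $A,A'$ of the list, apply an end step to $A'$ if this is allowed, and a start step to $A$ otherwise. Then update $W$ and the list, and repeat. One of the two steps is always available. Otherwise $A=W$ and $A'$ has a tight cap and width $d-1$. The list is then $\{A',W\}$, whose total slack is $u-(d-1)\le0$.

Let $\mathcal F$ be the final family of $q+1$ triangles.

\begin{lemma}\label{lem:count}
The number of columns of the rest, other than a cap, is at most the number of steps plus the number of end steps in the first stage.
\end{lemma}
\begin{proof}
At each step of the first stage, add the new residue to $U$ and delete the points of the rest within distance $D$ of it. By Lemma \ref{lem:lines}, the set remains $R$-separated. An end step deletes at most two points. The initial start step adds the cap $\alpha$ and deletes at most one, since $B$ has no other element below $\alpha+R$.

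Let $\sigma$ be the slack left after this stage. We claim that at most $\sigma$ points of the rest survive, and at most $\sigma-1$ if a unit is reserved. This proves the lemma.

If a run is full, the claim follows from Lemma \ref{lem:gaps}(i). If that run has cap $\alpha$, its gap from $\alpha-a$ to $\alpha+g$ contains no point below $\alpha+R$. This gap has at most $q$ steps, so the bound improves by one. If $\sigma=0$, the claim follows from Lemma \ref{lem:gaps}(ii).

Otherwise the slack precedes a run $j$ of width $d-1$ with a tight cap. Add its next residue $\alpha+a$, as if by an end step. Run $j+1$ has the point $\alpha+a-\Delta_j\in(-R,0]$, so the rest has no point in $(-R,\alpha+R)$. Thus at most one point is deleted, and Lemma \ref{lem:gaps}(i) applies.
\end{proof}

\begin{lemma}\label{lem:gain}
If at least one step is made and $|\mathcal F|\le\Lambda$, then $F(\mathcal F)>F(B)$.
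\end{lemma}
\begin{proof}
By Lemmas \ref{lem:step}(ii) and \ref{lem:count}, $Q(\mathcal F)>Q(B)$; the term $R$ pays for a cap in the rest. This is enough if $|\mathcal F|\le|B|$.

Otherwise divide the added elements into two classes. The first consists of the $h$ elements added while a run has width at most $d/2$. They belong to a single run. By \eqref{eq:positive} and Lemma \ref{lem:step}(iii), their mean exceeds $|B|+(h+1)/2$. The second class has mean greater than $\Lambda$.

Replace each added element by the mean of its class, and match some of them with the elements of the rest. By Lemma \ref{lem:step}(i), these have at least the sum of the rest. The unmatched ones, with the first class listed first, have sum greater than $(|B|+1)+\cdots+|\mathcal F|$.
\end{proof}

\subsection{Comparing complete profiles}

For consecutive members $A,A'$ of the final list, their \emph{junction} is the triangle with corner $(x_{A'},y_A)$ on the lower of their two lines. Unless the slack between them is reserved, its apex is $dt-c_A$ for $\eps=-1$, and $dt-c_A-(\zeta_A-\zeta_{A'})$ for $\eps=1$. Here $c_A$ is the offset of $A$. This apex exceeds $dt-s$ for $\eps=-1$, and $dt-s-g$ for $\eps=1$. Every junction has apex at most $Z_0$; for a tight cap, this follows from $\alpha+a\le\Delta_j$.

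\begin{proposition}\label{prop:compare}
We have $|\mathcal F|\le\Lambda$ and $F(\mathcal F)\le\max\{F_{\rm res},F_{\rm cut}\}$. If equality holds, then $\mathcal F$ gives $\lambda(B_{\rm res})$ or $\lambda(B_{\rm cut})$.
\end{proposition}
\begin{proof}
Among $W$ and the junctions, choose one of greatest apex $z_*$ as the \emph{base}, preferring $W$ in a tie. Normalize its corner to $(0,0)$. Use the $q+1$ lines of depth $z_*-\zeta_j\in[0,g+a)$; these depths are at most $g+a-R<g$.

We first check the assumptions of Section \ref{sec:align}. During the steps, the interval $[x_j+\ell_j-d,x_j]$ only shrinks. Take $i<j\le i+q$. By \eqref{eq:lines} and \eqref{eq:slack}, a point of the $j$th interval minus a point of the $i$th lies in $(-d,u)$. Hence $-d<\eps x_j<u$ for all our triangles.

Suppose that two triangles share an element after the shifts. The difference of their depths lies in $[R,g)$ and has the form $Xt+Ys$ with $-d-u<\eps X<2d$. This contradicts Lemma \ref{lem:lattice}(ii).

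Next we show that no triangle has apex above $z_*$. For full runs, this is clear unless $W$ is auxiliary. In that case $\eps=1$, and $W$ has apex $dt+\alpha-\Delta_j$. Measured from $W$, all depths are at most $g+a-\Delta_j$. A corner with $xt+ys<0$ has $xt+ys\le-g-a$, by Lemma \ref{lem:lattice}(i) and $x<u$. It would give an apex of at least $dt+\alpha$, which is impossible.

Now let $A'$ be a run that is not full, and let $A$ be its predecessor in the list or the preceding run that is not full. If $A\ne A'$, the corner $(x_{A'},y_A)$ on the line of $A'$ has apex greater than $dt-s-g$, unless reserved slack intervenes. Since $A'$ has apex at most $(d-1)t+D<dt-g$, it follows that
\begin{equation}\label{eq:monotone}
y_{A'}\ge y_A.
\end{equation}
For $\eps=1$, this puts $A'$ inside the preceding junction. For $\eps=-1$, its apex is at most $(d-1)t<dt-s<z_*$. So all apexes are at most $z_*$. By Lemma \ref{lem:lattice}(i), $xt+ys\ge0$ for the corner of each triangle, and of each junction between two of our lines. Thus \eqref{eq:align} applies with $k=q+1$.

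In $\mathcal F^\circ$, all triangles lie on one line. Let $(X_1,Y_1),\ldots,(X_m,Y_m)$ be the corners of the runs that are not full, in order of increasing index. Then $X_i$ decreases, and $Y_i$ does not decrease by \eqref{eq:monotone}. For $i=1,\ldots,m-1$, exchange the corners
$$(X_1,Y_i),\ (X_{i+1},Y_{i+1})\qquad\longrightarrow\qquad(X_1,Y_{i+1}),\ (X_{i+1},Y_i).$$
This adds exactly the numbers $z^+-qR-Xt-Ys$ in the rectangle $X_{i+1}\le X<X_1$, $Y_i\le Y<Y_{i+1}$.

On the common line, a run of width $\ell$ has apex greater than $\ell t-s-qR$. Also $\sum(d-\ell_j)\le d-u+1$. So the largest number in a nonempty rectangle exceeds $dt-s-qR$, and the least exceeds $ut-qR>0$. Their mean is at least $(dt-g)/2\ge Kg/2$. By \eqref{eq:room}, this is at least $\Lambda+R-1$.

Each $(X_{i+1},Y_i)$ is the corner of a junction. Replace these triangles, and the full runs, by $P(0)$. We are left with $q$ copies of $P(0)$ and one triangle with corner $(X_1,Y_m)$, which we now identify.

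Let $\eps=1$. Then $X_1=0$. If the base is a junction, then $Y_m=e-v$. If it is $W$, the junction preceding $W$ has apex $z_*-(Y_m-e+v)s$. This apex exceeds $dt-s-g$ and is at most $\min(z_*,Z_0)$. So $Y_m-e+v\in\{0,1\}$, and the value is $1$ if $z_*>Z_0$.

Let $\eps=-1$. Then $X_1=d-u$, or $X_1=d-u+1$ if $W$ is capped, that is, if $z_*>Z_0$. If the base is a junction, then $Y_m=0$. If it is $W$, the preceding junction has apex $z_*-\delta-Y_ms\in(dt-s,z_*]$ with $R\le\delta<g$. Again $Y_m=0$.

The term $RK\binom{q+1}2$ in \eqref{eq:align} raises the $q$ copies of $P(0)$ to depths $0,R,\ldots,(q-1)R$. The result is $B_{\rm res}$, $B_{\rm cut}$, or, for $\eps=1$, $B_{\rm cut}^0$. It has at most $\Lambda$ elements, and no operation has reduced the number of elements. So each exchange with a nonempty rectangle gains at least $R-1$, and each proper replacement gains at least $R$ by Lemma \ref{lem:replace}.

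In the case of equality, neither operation occurs. The depths are $0,R,\ldots,qR$, with the smaller triangle last, and the shifts do not change the partition.
\end{proof}

\begin{proposition}\label{prop:wide}
A wide maximizer gives $\lambda(B_{\rm res})$ or $\lambda(B_{\rm cut})$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:gain} and Proposition \ref{prop:compare}, no step is made. By Lemma \ref{lem:count}, the rest is empty or a lone bead. In the first case, Proposition \ref{prop:compare} applies to $B$ itself.

Suppose that there is a lone bead $\alpha$, and put $L=|\mathcal F|$. By \eqref{eq:bead}, we have $p<R$, and no proper exchange or replacement occurs. The comparison ends at $B_{\rm res}$ or $B_{\rm cut}^0$.

In the first case, each triangle contains $g-\delta_j-p$ whenever this number is positive. For $j<q$ it is at least $2R-a-p>0$. So $\alpha+R\le g-(q-1)R-p$, that is, $\alpha\le b-p$. For $j=q$ it is less than $R$, so it cannot be positive. Hence $\delta_q\ge g-p\ge qR+\alpha$, and the second inequality in \eqref{eq:align} has a margin of at least $\alpha$. Thus $F(B)<F_{\rm res}$.

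In the second case, Lemma \ref{lem:gaps}(ii) gives $\alpha+R\le R+b$, so $b\ge\alpha\ge L+1$. The shifts add at most two elements, so $|B^0_{\rm cut}|\le L+2$. Adding $b,b+t,\ldots,b+ut$ produces $B_{\rm res}$ and gains at least
$$(b-L-3)+(b+t-L-4)>\alpha-L-1.$$
Again $F(B)<F_{\rm res}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:size} and \ref{thm:all}]
The candidates are admissible by Section \ref{sec:cand}. Propositions \ref{prop:d1}, \ref{prop:narrow}, \ref{prop:full}, and \ref{prop:wide} show that every maximizer gives one of them, with $k=q$ if $d\ge2$. If $b=0$, then $F_{\rm bead}<F_q$. If $\chi=1$, then $F_{\rm bead}<G_q$ when $b\le qK$. When $b>qK$, we have $F_{\rm bead}<F_{\rm res}$, since $I(Z_1-qR)$ contains $b$ and at least one larger element.

For $d=1$, the sum of $I(Z_0)$ is $eg+s\binom e2$, so
$$F_k-F_{k-1}=e\bigl[g+a+D+(e-1)(s+1)/2-k(R+e)\bigr]\qquad(2\le k\le q).$$
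The bracket is positive at $k=1$. Hence $F_k$ is greatest at $k_*$, and at no more than two indices. Since $B_{\rm cut}=B_q$ when $d=\chi=1$, there are at most three largest partitions in every case.
\end{proof}

\section{Arithmetic evaluation}\label{sec:arith}

For coprime integers $n$ and $m\ge1$, let
$$\mathfrak s(n,m)=\sum_{j=1}^{m-1}\left(\frac jm-\frac12\right)\left(\left\{\frac{jn}m\right\}-\frac12\right)$$
be the Dedekind sum. The following evaluation parallels \cite[Section 6]{Ayd}.

\begin{proposition}
For coprime positive $m,n$,
\begin{multline*}
\Pi(m,n)=\frac{s(m+1)(n+1)(2mn+m+n-1)}{12m}\\
+(mt-ns)\left[\frac{n(m+1)(2m+1)}{6m}+\frac{m-1}4-\mathfrak s(n,m)\right].
\end{multline*}
If $u>0$, then $\mathfrak s(v,u)=\mathfrak s(e,d)+\eps\bigl(\frac{d^2+u^2+1}{12du}-\frac14\bigr)$.
\end{proposition}
\begin{proof}
Write $mt-it-js=(s/m)(mn-in-jm)+(m-i)(mt-ns)/m$. The positive integers not of the form $in+jm$ with $i,j\ge0$ have sum $(m-1)(n-1)(2mn-m-n-1)/12$, by Brown and Shiue \cite{BS}. This gives the first term. The sum of $m-i$ over our pairs is $\sum_{j=1}^mj\lceil jn/m\rceil$, and expanding $\mathfrak s(n,m)$ gives the second term.

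Since $dv-eu=\eps$, we have $\mathfrak s(v,u)=\eps\,\mathfrak s(d,u)$ and $\mathfrak s(u,d)=-\eps\,\mathfrak s(e,d)$. The last formula is therefore the reciprocity law $\mathfrak s(d,u)+\mathfrak s(u,d)=(d^2+u^2+1)/(12du)-1/4$; see \cite{RG}.
\end{proof}

Thus $M_D(s,t)$ depends only on the Euclidean data and on $\mathfrak s(e,d)$, and it can be computed with $O(\log s)$ arithmetic operations.

\end{document}
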